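\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}\newcommand{\U}{\mathcal U}\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}\newcommand{\A}{\mathcal A}\newcommand{\J}{\mathcal J}
\newcommand{\g}{\mathfrak g}\newcommand{\vp}{\varphi}\newcommand{\h}{h^{\rm eff}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{\Large\textsc{Lattice QCD with heavy quarks in the weak coupling limit}}
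\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-relativistic lattice QCD describes heavy quarks coupled to a quantized non-abelian gauge field and to a Dirac sea of light quarks. We study it in $3+1$ dimensions in Davies' weak coupling limit, for any compact connected gauge group and uniformly in the volume. We prove that colour singlet states, dressed on the interacting vacuum, evolve in norm by the $N$-body Schr\"odinger equation with the colour Coulomb potential, when the coupling $g$ and the lattice spacing $a$ tend to zero with $g\ll a^6$. We also prove matching upper and lower bounds for the static quark potential at short distances, and the convergence of meson and baryon binding energies to their Coulomb values.
\end{abstract}

\section{Introduction}

A local field theory contains no instantaneous pair interaction, so the Coulomb potential between slow particles has to be derived from it. C\'ardenas and Mitrouskas \cite{CM} did this for the renormalized massless Nelson model, which they use as a substitute for electrodynamics. There the field is free and its vacuum is explicit. In quantum chromodynamics (QCD) the field interacts with itself and with the Dirac sea, and the vacuum is unknown. Appelquist and Politzer \cite{AP} predicted that sufficiently heavy quarks nevertheless form Coulomb systems, and the theory of heavy quarkonium is built on this picture \cite{BPSV}. In this article we prove it for Hamiltonian lattice gauge theory in arbitrarily large volume.

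Formally, the Hamiltonian is
\begin{equation}\label{formal}
\sum_{j=1}^N\frac{(p_j-gA(x_j))^2}{2m_j}+\mu\Big(\frac12\int(E^2+B^2)+H_{\rm sea}(A)\Big),\qquad \mu=g^{-2},
\end{equation}
restricted to the states that satisfy Gauss' law. The parameter $\mu$ is the speed of light in atomic units, and $\mu\to\infty$ is the \emph{weak coupling limit} of Davies \cite{Da}.

\subsection{Lattice QCD with heavy quarks}

Let $G\subset U(n)$ be a compact connected Lie group. We use the inner product $2\Re\tr X^*Y$ on matrices and fix an orthonormal basis $(X^c)$ of the Lie algebra $\g$. Let $\Lambda=(\Z/L\Z)^3$ with $L\in4\mathbb N$, and let $\mathcal L$ be its set of positively oriented links. A gauge field is a point $U$ of $\U=G^{\mathcal L}$, and $U_{y'y}=U_{yy'}^{-1}$. Gauge transformations $u\in G^\Lambda$ act by $(u\cdot U)_{yy'}=u_yU_{yy'}u_{y'}^{-1}$. For a plaquette $p$ with holonomy $U_p$ we set $s_p=\tr(U_p-1)^*(U_p-1)$.

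The sea quarks carry a finite-dimensional unitary representation $(\pi_0,\V_0)$ of $G$. It contains all flavours, and $\V_0=\{0\}$ gives pure Yang--Mills theory. Their mass matrix $M$ on $\V_0$ commutes with $\pi_0$ and satisfies
\begin{equation}\label{mass}
g^{1/2}\le M\le1 .
\end{equation}
Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices. On $\ell^2(\Lambda;\mathbb C^4\otimes\V_0)$ we consider the Wilson--Dirac operator
\[
D(U)=\sum_{k=1}^3\alpha_k\frac{S_k-S_k^*}{2i}+\beta\Big(M+\sum_{k=1}^3\frac{2-S_k-S_k^*}{2}\Big),\qquad (S_kf)(y)=\pm\pi_0(U_{y,y+e_k})f(y+e_k).
\]
The boundary conditions are antiperiodic, that is, the sign is $-$ if $y_k=L/2$ and $+$ otherwise. Let $\F$ be the fermionic Fock space over this space, and put $q(B)=d\Gamma(B)-\frac12\tr B$. Gauge transformations act on $\F$ by $\widehat\Gamma(u)=\Gamma(\pi_0(u))\prod_y\det_{\V_0}\pi_0(u_y)^{-2}$. The generator of this action is $\sigma(\theta)=q(\pi_0(\theta))$, $\theta\in\g^\Lambda$.

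The field Hamiltonian is the Kogut--Susskind operator \cite{KS}
\begin{equation}
H_0=-\frac{g^2}{2}\Delta_\U+\frac1{g^2}\sum_ps_p+d\Gamma(D(U))\qquad\text{on }L^2(\U;\F).
\end{equation}
It has compact resolvent. We denote its lowest eigenvalue by $E_0$.

\begin{proposition}\label{prop:vac}
$H_0$ has a normalized ground state $\Omega$ with $\Omega(u\cdot U)=\widehat\Gamma(u)\Omega(U)$ for all $u$.
\end{proposition}

We fix any such $\Omega$ and call it the \emph{vacuum}. It is smooth by elliptic regularity.

The heavy quarks have masses $m_j>0$ and carry irreducible unitary representations $(\pi_j,\V_j)$, $1\le j\le N$. Let $\V=\bigotimes_{j=1}^N\V_j$, and assume that its subspace $\V^G$ of invariant vectors, the \emph{singlets}, is nonzero. For $x\in\Lambda^N$, let $\mathscr H_x$ be the space of all $\Psi\in L^2(\U;\F\otimes\V)$ that satisfy Gauss' law
\begin{equation}\label{gauss0}
\Psi(u\cdot U)=\Big(\widehat\Gamma(u)\otimes\bigotimes_j\pi_j(u_{x_j})\Big)\Psi(U)\qquad\text{for all }u .
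\end{equation}
On $\mathscr H=\bigoplus_x\mathscr H_x$ the kinetic energy is
\[
(K\Psi)(x)=\sum_{j=1}^N\frac1{2m_ja^2}\sum_{y\sim x_j}\Big(\Psi(x)-\pi_j(U_{x_jy})\Psi(x_1,\dots,y,\dots,x_N)\Big),
\]
where $y$ stands in the $j$-th place and $a$ is the lattice spacing. Let $v$ be the Green function of $\Z^3$, so that $-\Delta v=\delta_0$. We set
\[
T_i\cdot T_j=-\sum_c\pi_i(X^c)\pi_j(X^c),\qquad \varepsilon_0=\tfrac12v(0)\sum_jT_j\cdot T_j .
\]
Since $T_j\cdot T_j$ is the Casimir constant of $\pi_j$, the self-energy $\varepsilon_0$ is a number. The precise version of \eqref{formal} is
\begin{equation}
H=K+\frac1{g^2a}(H_0-E_0)-\frac{\varepsilon_0}{a}\qquad\text{on }\mathscr H .
\end{equation}
This is the leading-order Hamiltonian of non-relativistic lattice QCD \cite{TL}, in units in which the Bohr radius is of order one. It is local and contains no pair potential. Throughout, $0<g\le1$ and $0<a\le\frac12$.

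\subsection{Main results and discussion}

The effective Hamiltonian acts in $L^2(\R^{3N};\V^G)$, has domain $H^2$, and is given by
\begin{equation}
\h=\sum_{j=1}^N\frac{-\Delta_j}{2m_j}+\sum_{i<j}\frac{T_i\cdot T_j}{4\pi|x_i-x_j|}.
\end{equation}
A product of a particle wave function with $\Omega$ violates Gauss' law, so the quarks must be dressed. In Section~\ref{sec:dress} we define a contraction $J:L^2(\R^{3N};\V^G)\to\mathscr H$ by
\begin{equation}\label{Jform}
(J\vp)(x,U)=\zeta(x)\,\Omega(U)\otimes W_x(U)(Q\vp)(x).
\end{equation}
Here $Q$ averages over lattice cells, $\zeta$ cuts off at a physical distance of order $a^{-1}$, and $W_x(U)$ is an explicit unitary matrix that creates the electric field of the quarks. All constants below depend only on $G$, the representations and the masses $m_j$.

\begin{theorem}\label{thm:main}
There is $C>0$ such that, for all $g,a,M$ as above, all $L\ge Ca^{-2}$, all $t\in\R$ and all $\vp\in H^2(\R^{3N};\V^G)$ with $|x|\vp\in L^2$,
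\begin{equation}
\big\|\big(e^{-itH}J-Je^{-it\h}\big)\vp\big\|^2\le C(1+|t|)^2\Big(a+\frac g{a^6}\Big)\big(\|\vp\|_{H^2}+\||x|\vp\|\big)^2 .
\end{equation}
\end{theorem}

\begin{remark}
For $a=g^{1/7}$ the rate is $g^{1/7}$, and the volume may tend to infinity first. By \eqref{Jform}, the position distribution of $J\vp$ is $\zeta^2|Q\vp|^2$, so $\|J\vp\|\to\|\vp\|$ as $a\to0$. The map $J$ commutes with permutations of identical quarks, so statistics and a spectator spin may be added. Condition \eqref{mass} allows $M/a\to0$. In that case the sea quarks become massless on the Bohr scale.
\end{remark}

Our second result concerns ground state energies. The \emph{static potential} $E(x)$ is the lowest eigenvalue of $H_0-E_0$ on $\mathscr H_x$. For $i\ne j$, let $t_{ij}$ be the lowest eigenvalue of $T_i\cdot T_j$ on $\V$. We assume for this result that
\begin{equation}\label{sat}
\text{there is a unit vector $w\in\V^G$ with $T_i\cdot T_j\,w=t_{ij}w$ for all $i\neq j$.}
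\end{equation}
This holds for mesons, where $N=2$ and $\pi_2=\overline{\pi_1}$. It holds for $SU(n)$ baryons, with $w$ the antisymmetric tensor. It also holds for every neutral system of $U(1)$ charges.

\begin{theorem}\label{thm:energy}
Assume \eqref{sat}. There is $C>0$ with the following properties.
\begin{enumerate}
\item[\rm(1)] If $L\ge Cg^{-2/7}$ and $|x_j|\le g^{-2/7}$ for all $j$, then
\[
\Big|E(x)-g^2\Big(\varepsilon_0+\sum_{i<j}t_{ij}\,v(x_i-x_j)\Big)\Big|\le Cg^{2+2/7}.
\]
\item[\rm(2)] As $a+ga^{-6}\to0$, we have $\inf\spec H\to\inf\spec\h$, uniformly in $M$ and $L\ge Ca^{-2}$.
\end{enumerate}
\end{theorem}

For a quark and an antiquark with Casimir constant $C_\pi$, part (1) reads
\[
E(x_1,x_2)=g^2C_\pi\big(v(0)-v(x_1-x_2)\big)+O(g^{2+2/7}).
\]
This is Coulomb's law with Casimir scaling. The error is smaller than the Coulomb term at all distances $o(g^{-2/7})$. The limit in part (2) is then Bohr's energy $-\frac12\frac{m_1m_2}{m_1+m_2}(C_\pi/4\pi)^2$.

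We now compare with earlier work. The previous results on Davies' limit in Table~\ref{tab} all concern a free scalar field. The same is true of the related adiabatic limit of Teufel \cite{Te}. Their proofs rely on the Fock structure of the field or on Gaussian integration, and neither is available here.

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|l|}\hline
\emph{Field}&\emph{Vacuum}&\emph{UV cutoff}&\emph{Convergence}&\\\hline
free scalar&Fock&fixed&unitary group&Davies \cite{Da}\\\hline
free scalar&Fock&$\mu^\alpha$&group, semigroup&Hiroshima \cite{Hi}\\\hline
free, massive&Fock&none&semigroup&Gubinelli et al.\ \cite{GHL}\\\hline
free, massless&Fock&none&unitary group&C\'ardenas--Mitrouskas \cite{CM}\\\hline
Yang--Mills--Dirac&interacting&$o(\mu^{1/12})$&unitary group&\emph{this article}\\\hline
\end{tabular}
\caption{Derivations of a pair potential in the weak coupling limit.}\label{tab}
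\end{table}

In lattice gauge theory, the static potential is known to grow at most linearly \cite{Se}, to be concave \cite{Ba}, and to confine at strong coupling \cite{OS}. For $G=U(1)$ there is a Coulomb phase \cite{Gu,FS}. For non-abelian groups at weak coupling, the known results include ultraviolet stability \cite{Bal} and the leading term of the free energy \cite{Ch,Br}. The infinite-volume dynamics of lattice QCD was constructed in \cite{GR}. To our knowledge, neither the Coulomb dynamics nor the Coulomb form of the static potential had been proved for a non-abelian theory uniformly in the volume.

As in \cite{Hi}, and unlike in \cite{CM}, we remove the cutoff jointly with the limit $g\to0$ and not before it. In our range the coupling does not yet run, and the results say nothing about confinement. We do not expect the exponents to be optimal.

\medskip
\emph{Outline of the proof.} The interaction is of order $g^2a$ in lattice units, and no spectral gap above $\Omega$ is available. We therefore never approximate $\Omega$, and use only two properties of $H_0$. First, at low energy each plaquette is within $O(g)$ of the identity (Lemma~\ref{lem:plaq}). Second, adding a connection on the configuration space $\U$ cannot lower $E_0$, and a small chemical potential lowers it only to second order (Lemma~\ref{lem:stab}). The second property bounds the response of $\Omega$ to perturbations, and it replaces the fast oscillations used in \cite{CM}. It gains a factor $g$ over the direct estimate of the electric field. The gradient of $W$ is then split into a part tangent to the gauge orbit and a small remainder. Gauss' law turns the first part into the Coulomb potential, and the response bound controls the remainder (Lemma~\ref{lem:cancel}).

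Several ingredients are known. Coulomb dressings go back to Dirac \cite{Di}; see \cite{LM} for QCD. Zwanziger \cite{Zw} used the exact vacuum in Coulomb gauge as a trial state for the static potential. The use of a positive fermion determinant follows Vafa and Witten \cite{VW}. The passage from an energy inequality to a response bound is that of Kennedy, Lieb and Shastry \cite{KLS}. The reflection argument adapts \cite{OS,FILS,KLS,Li,MN}, and the axial gauge is used as in \cite{Ch}.

\smallskip
\emph{Organization of the article.} Section~\ref{sec:dress} defines the dressed states, and Section~\ref{sec:prelim} collects preliminary estimates. Sections~\ref{sec:proof} and \ref{sec:energy} prove Theorems~\ref{thm:main} and \ref{thm:energy}. The appendix treats the fermion determinant.

\subsection{Notation}

\noindent-- For a link $e=(y,y')$ we write $df(e)=f(y)-f(y')$, so that $d^*d=-\Delta$. The norms $\|\cdot\|_p$ are those of $\ell^p$.

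\noindent-- A vector $\xi\in\g^{\mathcal L}$ is identified with the tangent at $s=0$ to the curve $(e^{s\xi_e}U_e)_e$. We write $\nabla$ for the gradient on $\U$, and $\partial_\xi=\xi\cdot\nabla$.

\noindent-- $\E\ge0$ is the quadratic form of $H_0-E_0$, extended componentwise to functions of colour and position. We set
\[
\|\Psi\|_\E^2=\|\Psi\|^2+g^{-2}\E(\Psi).
\]

\noindent-- For a vector-valued function $f$ on $\U$ we write $\Omega f=\Omega(U)\otimes f(U)$ and $\|f\|_\Omega=\|\Omega f\|$.

\noindent-- For $\theta\in\g^\Lambda$ let $(d_U\theta)_{yy'}=\theta_y-\Ad(U_{yy'})\theta_{y'}$. Differentiating \eqref{gauss0} gives, for $\Psi\in\mathscr H_x$ of finite energy,
\begin{equation}\label{gauss}
d_U\theta\cdot\nabla\Psi=\Big(\sigma(\theta)+\sum_i\pi_i(\theta_{x_i})\Big)\Psi,\qquad d_U\theta\cdot\nabla\Omega=\sigma(\theta)\Omega .
\end{equation}
These identities are linear in $\theta$ and hold for almost every $U$, so $\theta$ may depend on $U$.

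\section{The dressed states}\label{sec:dress}

Let $R\ge2$ and $L\ge CR$, with $C$ so large that we can regard the cube $\{|y|_\infty\le10R\}$ as a subset of $\Lambda$. Fix a smooth radial function $0\le\eta\le1$ with $\eta(y)=1$ for $|y|\le1$ and $\eta(y)=0$ for $|y|\ge2$. Define
\[
\omega=\eta(\cdot/R)\,v,\qquad\omega_z=\omega(\cdot-z),\qquad\chi=\delta_0+\Delta\omega .
\]
For $|z|\le R$, let $k_z$ be the convolution of $\chi$ with the unit flow along a shortest path from $z$ to $0$. Then $d^*k_z=\chi(\cdot-z)-\chi$, and therefore
\begin{equation}\label{flux}
F_z\equiv d\omega_z+k_z\qquad\text{satisfies}\qquad d^*F_z=\delta_z-\chi .
\end{equation}
Thus $F_z$ is a compactly supported approximation of the Coulomb field of a charge at $z$. Its compensating charge does not depend on $z$.

For $y$ in the cube, consider the path $y,y_1,\dots,y_m,0$ that brings first the third, then the second, and then the first coordinate to zero. Let $\tau_y=U_{yy_1}\cdots U_{y_m0}$. With $\Pr$ the orthogonal projection from matrices onto $\g$, we set
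\begin{equation}
V_{yy'}=\tau_y^{-1}U_{yy'}\tau_{y'},\quad \kappa_z=\sum_eF_z(e)\Pr(V_e-1),\quad\gamma_z=\tau_ze^{\kappa_z},\quad W_x=\bigotimes_j\pi_j(\gamma_{x_j}).
\end{equation}
All these functions are smooth on the whole of $\U$. Under a gauge transformation, $\tau_y\mapsto u_y\tau_yu_0^{-1}$, while $V_e$ and $\kappa_z$ are conjugated by $u_0$. Hence $\gamma_z\mapsto u_z\gamma_zu_0^{-1}$. Since $u_0$ acts trivially on singlets,
\[
\Omega W_xw\in\mathscr H_x\qquad\text{for all }w\in\V^G .
\]

Let $\zeta(x)=\prod_j\eta(4x_j/R)$. Its support lies in $\mathcal X=\{x:\max_j|x_j|\le R/2\}$. For $\psi\in\ell^2(\Z^{3N};\V^G)$ and $\vp\in L^2(\R^{3N};\V^G)$ we define
\[
J_0\psi=\Omega W\zeta\psi,\qquad(Q\vp)(x)=a^{-3N/2}\int_{ax+[-a/2,a/2)^{3N}}\vp .
\]
Both maps are contractions, and $QQ^*=1$. The map in Theorem~\ref{thm:main} is $J=J_0Q$ with $R=a^{-2}$.

\section{Preliminary estimates}\label{sec:prelim}

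\subsection{Lattice sums}

We use the following standard asymptotics \cite[Theorem 4.3.1]{LL}:
\begin{equation}\label{green}
v(y)=(4\pi|y|)^{-1}+O(|y|^{-3}).
\end{equation}

\begin{lemma}\label{lem:sums}
We have $\|v-\omega\|_\infty\le C/R$, $\|\omega\|_2\le CR^{1/2}$, $\|d\omega\|_2+\|\chi\|_1\le C$, and
\begin{equation}\label{sum1}
\la d\omega_z,d\omega_{z'}\ra=\omega(z-z')+O(1/R)\qquad\text{for all }z,z' .
\end{equation}
For $|z|,|z'|\le R$,
\begin{equation}\label{sum2}
\|k_z\|_2\le C|z|R^{-3/2},\qquad\|F_z\|_1\le CR,\qquad\la F_z,F_{z'}\ra=v(z-z')+O(1/R).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{green}, $\omega(y)\le C(1+|y|)^{-1}$ and $|d\omega(y,y')|\le C(1+|y|)^{-2}$. The product rule and $-\Delta v=\delta_0$ show that $\chi$ is supported in $R-1\le|y|\le2R+1$, with $|\chi|\le CR^{-3}$. Together with $\|k_z\|_p\le C|z|\|\chi\|_p$, this gives the bounds on norms. For the inner products we sum by parts and use $\|\omega\|_1\|\chi\|_\infty\le C/R$. This proves \eqref{sum1} and $\la d\omega_z,k_{z'}\ra=O(1/R)$. Finally, $\|k_z\|_2\|k_{z'}\|_2\le C/R$.
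\end{proof}

\subsection{Operator estimates}

The first lemma is proved in the appendix.

\begin{lemma}[Stability of the vacuum]\label{lem:stab}\leavevmode
\begin{enumerate}
\item[\rm(1)] Let $\A$ be a smooth one-form on $\U$ whose values are anti-Hermitian operators on a finite-dimensional space $\V'$. Let $\E_\A$ be the form on $H^1(\U;\F\otimes\V')$ obtained from $\E$ on replacing $\nabla$ by $\nabla-\A$. Then $\E_\A\ge0$.
\item[\rm(2)] Let $B(U)$ be a continuous family of Hermitian operators on $\ell^2(\Lambda;\mathbb C^4\otimes\V_0)$ that commute with the Dirac matrices, and let $\|B(U)\|\le\frac12g^{1/2}$. Then
\[
H_0+q(B)+Cg^{-1}\|B(U)\|_{\rm HS}^2\ge E_0 .
\]
\end{enumerate}
\end{lemma}

For $\Psi\in H^1(\U;\F\otimes\V)$ and a smooth $\V$-valued vector field $b$ on $\U$, put
\[
\J(\Psi,b)=\la\nabla\Psi,\Omega b\ra-\la\Psi,b\cdot\nabla\Omega\ra .
\]
If $f:\U\to\V$ is smooth, then subtracting $\E(f^*\Psi,\Omega)=0$ from $\E(\Psi,\Omega f)$ gives
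\begin{equation}\label{comm}
\E(\Psi,\Omega f)=\tfrac12g^2\J(\Psi,\nabla f).
\end{equation}

\begin{corollary}[Response bounds]\label{cor:resp}
For $\Psi,b,f$ as above and continuous $\theta:\U\to\g^\Lambda$,
\begin{align}
|\J(\Psi,b)|&\le2\|\Psi\|_\E\|b\|_\Omega,\label{R1}\\
|\la\Psi,\sigma(\theta)\Omega f\ra|&\le Cg^{1/2}\|\Psi\|_\E\,\big\|\,\|\theta\|_2f\big\|_\Omega,\label{R2}\\
\E(\Omega f)&=\tfrac12g^2\|\nabla f\|_\Omega^2 .\label{R3}
\end{align}
\end{corollary}

\begin{proof}
Suppose that $k_1,k_2$ are Hermitian forms on $H^1(\U;\F)$ such that $\E+\lambda k_1+\lambda^2k_2\ge0$ for small real $\lambda$. Insert $\Omega+\lambda\Psi$ and let $\lambda\to0$. This gives $k_1(\Omega,\Omega)=0$ and $\E(\Psi)+2\Re k_1(\Psi,\Omega)+k_2(\Omega,\Omega)\ge0$. Optimizing over multiples of $\Psi$, we obtain
\[
|k_1(\Psi,\Omega)|^2\le\E(\Psi)\,k_2(\Omega,\Omega).
\]
For a real vector field $b$ we use Lemma~\ref{lem:stab}(1) with $\A=i\lambda b$. Then $k_1(\Psi,\Omega)=-\frac i2g^2\J(\Psi,b)$ and $k_2(\Omega,\Omega)=\frac12g^2\|b\|_\Omega^2$. For a real function $f$ we use Lemma~\ref{lem:stab}(2) with $B=i\lambda\pi_0(f\theta)$. Splitting the components of a general $b$ or $f$ into real and imaginary parts and applying the Cauchy--Schwarz inequality gives \eqref{R1} and \eqref{R2}.

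Since $\J(\Omega,b)=0$ for all real $b$, we have $\Im\la\Omega(U),\nabla\Omega(U)\ra_\F=0$ everywhere. Hence \eqref{R3} follows from \eqref{comm} with $\Psi=\Omega f$.
\end{proof}

\begin{lemma}[Plaquette bound]\label{lem:plaq}
For every plaquette $p$ we have $s_p\le g^2(H_0-E_0+C)$.
\end{lemma}

\begin{proof}
For a set $P$ of plaquettes, let $E_P$ be the lowest eigenvalue of $H_0-g^{-2}\sum_{p'\in P}s_{p'}$. We have $\|d\Gamma(D(U)-\beta M)\|\le CL^3$, so $E_P\ge\inf\spec d\Gamma(\beta M)-CL^3$. A trial state with every link localized within $O(g)$ of the identity gives $E_0\le\inf\spec d\Gamma(\beta M)+CL^3$. Hence
\begin{equation}\label{extensive}
E_P\ge E_0-CL^3 .
\end{equation}
We must show that $E_{\{p\}}\ge E_0-C$.

\emph{Reflection inequality.} Cut $\Lambda$ into halves $\Lambda_\pm$ by two planes that bisect links, say in the third direction. Let $r$ be the reflection in these planes. We claim that, for sets $P_\pm$ of plaquettes inside $\Lambda_\pm$,
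\begin{equation}\label{RP}
2E_{P_+\cup P_-}\ge E_{P_+\cup rP_+}+E_{P_-\cup rP_-}.
\end{equation}
For each cut link $(y,ry)$, with midpoint $m$, write $U_{y,ry}=U_{ym}U_{ry,m}^{-1}$ and treat the two factors as independent variables. This embeds $L^2(\U;\F)$ in a tensor product $\mathscr K_+\otimes\mathscr K_-$. The image consists of the vectors invariant under gauge transformations at the midpoints. On it, the Laplacian of a cut link is the mean of the Laplacians of its halves.

By a Jordan--Wigner transformation there are fermionic annihilation operators $c_y$ on $\mathscr K_+$ and $b_y$ on $\mathscr K_-$, with spin and colour indices, such that the bilinears of the model become $c_y^*c_{y'}$, $b_y^*b_{y'}$, $c_y^*\otimes b_{y'}$ and their adjoints. Let $\Theta:\mathscr K_+\to\mathscr K_-$ be the antiunitary map that reflects and conjugates functions of the links and satisfies, componentwise,
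\[
\Theta c_y^*\Theta^{-1}=i\alpha_3b_{ry}.
\]
It replaces each spin matrix $\Xi$ in the Dirac Hamiltonian by $-\alpha_3\Xi\alpha_3$. This fixes $\alpha_1,\alpha_2,\beta$ and reverses $\alpha_3$. So $\Theta$ maps the Hamiltonian of $\Lambda_+$ to that of $\Lambda_-$.

We check that all coupling terms are sums of operators $-O\otimes\Theta O\Theta^{-1}$. A cut plaquette gives a constant minus $2g^{-2}\Re\tr U_+U_-^*$, where $U_\pm$ are the transports along its two halves. Here $O$ runs over the entries of $g^{-1}U_+$ and their conjugates. For the hopping terms, introduce the projections $\Pi_\pm=\frac12(1\pm i\beta\alpha_3)$. If $y\in\Lambda_+$ and $ry=y+e_3$, the spin matrix is $-\frac12(\beta+i\alpha_3)=-\Pi_-i\alpha_3$. By changing signs of fermion operators we move the antiperiodic sign to the other cut. There the spin matrix is $\frac12(\beta-i\alpha_3)=-\Pi_+i\alpha_3$. So $O$ runs over the components of $c_y^*\Pi_\mp\pi_0(U_{ym})$ and their adjoints.

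Now identify $f\otimes\Theta f'$ with the Hilbert--Schmidt operator $|f\ra\la f'|$ on $\mathscr K_+$. The energy of a state $X$ becomes
\[
\tr(A_+XX^*)+\tr(A_-X^*X)-\sum_O\tr(X^*OXO^*),
\]
where $A_+$ and $A_-$ are the Hamiltonians of $\Lambda_+$ with $P_+$ and $rP_-$ removed. The singular value decomposition and the Cauchy--Schwarz inequality give
\[
2|\tr(X^*OXO^*)|\le\tr(|X^*|O|X^*|O^*)+\tr(|X|O|X|O^*).
\]
Midpoint invariance means that $X$ commutes with a group of unitaries, and $|X|$ and $|X^*|$ inherit this property. Take $X$ to be a ground state and use $|X^*|$ and $|X|$ as trial states. This proves \eqref{RP}.

\emph{Chessboard argument.} Partition $\Lambda$ into $\nu=(L/2)^3$ blocks of $2\times2\times2$ sites, one of which contains $p$. Since $L/2$ is even, the reflections between blocks produce exactly one copy of $p$ in each block. Let $P_*$ be the set of these copies. For $P\subset P_*$ put
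\[
\widetilde E_P=E_P-E_0-\frac{|P|}{\nu}(E_{P_*}-E_0).
\]
This function also satisfies \eqref{RP}, so both symmetrizations of a minimizer are minimizers. If a minimizer is nonempty, repeated doubling of a box of occupied blocks shows that $P_*$ is a minimizer. As $\widetilde E_\emptyset=\widetilde E_{P_*}=0$, we conclude that $\widetilde E_{\{p\}}\ge0$. By \eqref{extensive}, this is the claim.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use an intermediate dynamics on $\ell^2(\Z^{3N};\V^G)$. Its generator is
\[
h_a=K_0+a^{-1}\big(\mathcal C(x)-\varepsilon_0\big),\qquad K_0=\sum_j\frac{-\Delta_j}{2m_ja^2},\qquad\mathcal C(x)=\frac12\sum_{i,j}v(x_i-x_j)\,T_i\cdot T_j .
\]
We write $\|\psi\|_{H^1_a}^2=\|\psi\|^2+a^{-2}\|d\psi\|^2$ and $\delta=a+ga^{-6}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $J$ is a contraction, we may assume that $\delta\le1$. With $\psi=Q\vp$,
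\[
\|(e^{-itH}J-Je^{-it\h})\vp\|\le\|(e^{-itH}J_0-J_0e^{-ith_a})\psi\|+\|(e^{-ith_a}Q-Qe^{-it\h})\vp\| .
\]
Proposition~\ref{prop:main} bounds the first term and Lemma~\ref{lem:lattice} the second. It remains to note that $\|\psi\|_{H^1_a}\le C\|\vp\|_{H^1}$ and $\||ax|\psi\|\le C\|(1+|x|)\vp\|$.
\end{proof}

\subsection{A priori estimates}

The matrix $V_e$ is the holonomy around a strip of at most $CR$ plaquettes. It is therefore a product of conjugates of the corresponding $U_p^{\pm1}$, and $|V_e-1|\le C\sum s_p^{1/2}$, summed over the strip. Lemma~\ref{lem:plaq} gives
\begin{equation}\label{Vsmall}
\big\||V_e-1|\Psi\big\|\le CgR\|\Psi\|_\E .
\end{equation}
For $|z|\le R$ we introduce the functions
\[
Y_z=\sum_e|F_z(e)|\,|V_e-1|,\qquad Y'_z=\Big(\sum_{e=(y,y')}\omega_z(y')^2|V_e-1|^2\Big)^{1/2}.
\]
Then $|\kappa_z|\le Y_z$, and Lemma~\ref{lem:sums} yields
\begin{equation}\label{Y}
\|Y_z\Psi\|\le CgR^2\|\Psi\|_\E,\qquad\|Y_z'\Psi\|\le CgR^{3/2}\|\Psi\|_\E .
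\end{equation}
These bounds apply in particular to $\Psi=\Omega$, for which $\|\Omega\|_\E=1$.

For a tangent vector $\xi$, let $\tilde\xi_{yy'}=\Ad(\tau_y^{-1})\xi_{yy'}$ on the cube, and $\la F,\tilde\xi\ra=\sum_eF(e)\tilde\xi_e\in\g$.

\begin{lemma}\label{lem:deriv}
For $x\in\mathcal X$, unit vectors $w\in\V^G$ and $\xi\in\g^{\mathcal L}$, and every $U\in\U$,
\begin{equation}\label{dW}
\partial_\xi W_xw=W_x\sum_j\pi_j\big(\la F_{x_j},\tilde\xi\ra\big)w+O\Big(R^{1/2}\sum_jY_{x_j}\Big).
\end{equation}
If $gR^{5/2}\le C$, then
\begin{equation}\label{upper}
g^{-2}\E(\Omega W_xw)=\la w,\mathcal C(x)w\ra+O(R^{-1}+gR^{5/2}).
\end{equation}
\end{lemma}

\begin{proof}
Write $\partial_\xi\tau_y=\tau_y\lambda_y$. The vector $\lambda_y\in\g$ is a sum of at most $CR$ rotated components of $\xi$, so $|\lambda_y|\le CR^{1/2}$. For $e=(y,y')$,
\[
\partial_\xi V_e=(\tilde\xi_e-\lambda_y)V_e+V_e\lambda_{y'}=\tilde\xi_e-d\lambda(e)+O(R^{1/2}|V_e-1|).
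\]
Summation by parts and \eqref{flux} give
\[
\partial_\xi\kappa_z=\la F_z,\tilde\xi\ra-\lambda_z+\la\chi,\lambda\ra+O(R^{1/2}Y_z).
\]
In particular, $|\partial_\xi\kappa_z|\le CR^{1/2}(1+Y_z)$. Since $\|\Ad(e^{-s\kappa_z})-1\|\le C\min(1,Y_z)$ for $0\le s\le1$, we get
\[
\gamma_z^{-1}\partial_\xi\gamma_z=\Ad(e^{-\kappa_z})\lambda_z+\int_0^1\Ad(e^{-s\kappa_z})\partial_\xi\kappa_z\,ds=\la F_z,\tilde\xi\ra+\la\chi,\lambda\ra+O(R^{1/2}Y_z).
\]
The term $\la\chi,\lambda\ra$ does not depend on $z$, and $\sum_j\pi_j(X)w=0$ for all $X\in\g$. This proves \eqref{dW}.

A linear map into $\V$ has bounded rank, so its operator and Hilbert--Schmidt norms are comparable. Hence the error in \eqref{dW} also bounds the error in the full gradient. The squared length of the main part of the gradient is $\sum_{i,j}\la F_{x_i},F_{x_j}\ra\la w,T_i\cdot T_jw\ra$. Now \eqref{upper} follows from \eqref{R3}, \eqref{sum2} and \eqref{Y}.
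\end{proof}

\begin{lemma}\label{lem:apriori}
Let $R=a^{-2}$ and $\delta\le1$. For all $\psi$ and $t$,
\begin{gather}
\|KJ_0\psi-\Omega WK_0\zeta\psi\|\le Cga^{-6}\|\psi\|,\label{kin}\\
\|J_0\psi\|_\E\le C\|\psi\|,\qquad\|e^{-itH}J_0\psi\|_\E\le C\|\psi\|_{H^1_a}.\label{En}
\end{gather}
\end{lemma}

\begin{proof}
Conjugation by $W$ replaces $U_{zy}$ in $K$ by
\[
\gamma_z^{-1}U_{zy}\gamma_y=e^{-\kappa_z}V_{zy}e^{\kappa_y}=1+O(Y_z+Y_y+|V_{zy}-1|).
\]
So \eqref{kin} follows from \eqref{Vsmall} and \eqref{Y}. The first bound in \eqref{En} follows from \eqref{upper}. For the second, let $\Psi_t=e^{-itH}J_0\psi$. The quantity $g^{-2}\E(\Psi_t)+a\la\Psi_t,K\Psi_t\ra$ is conserved, and $K\ge0$. By the two bounds just proved, its initial value is at most $C\|\psi\|_{H^1_a}^2$.
\end{proof}

\subsection{Removing the lattice}

We use the Hardy inequality $\|(1+|y|)^{-1}f\|_2\le C\|df\|_2$ on $\Z^3$ \cite{RS}. It shows that the form of $h_a+c$ is equivalent to $\|\cdot\|^2_{H_a^1}$, uniformly in $a$, for a suitable constant $c$. Moreover, the commutator of $h_a$ with a coordinate of $ax$ is a multiple of a difference quotient. Thus $\psi_t=e^{-ith_a}\psi$ satisfies
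\begin{equation}\label{prop}
\|\psi_t\|_{H^1_a}\le C\|\psi\|_{H^1_a},\qquad\||ax|\psi_t\|\le C\||ax|\psi\|+C|t|\|\psi\|_{H^1_a}.
\end{equation}

\begin{lemma}\label{lem:lattice}
For $\psi\in\ell^2$ and $\vp\in H^2$,
\begin{equation}\label{consist}
|\la\psi,(h_aQ-Q\h)\vp\ra|\le Ca\|\psi\|_{H^1_a}\|\vp\|_{H^2}.
\end{equation}
Consequently, $\|(e^{-ith_a}Q-Qe^{-it\h})\vp\|^2\le Ca|t|\|\vp\|_{H^2}^2$ and $\inf\spec h_a\ge\inf\spec\h-Ca$.
\end{lemma}

\begin{proof}
For the kinetic terms it suffices to consider one coordinate. In one dimension,
\[
(a^{-2}\Delta Q\vp-Q\vp'')(x)=a^{-1}\big(\rho(x)-\rho(x-1)\big).
\]
Here $a^{-1/2}\rho(x)$ is an average of $\vp'$ over the cells $x$ and $x+1$, minus $\vp'(ax+a/2)$. Hence $\|\rho\|_2\le Ca\|\vp''\|$, and summation by parts gives the required bound.

For the potential terms, let $y$ lie in the cell $x$. By \eqref{green},
\[
\Big|\frac{v(x_i-x_j)}a-\frac1{4\pi|y_i-y_j|}\Big|\le\frac{C}{1+|x_i-x_j|}\cdot\frac1{|y_i-y_j|}.
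\]
We apply the discrete Hardy inequality to $\psi$ and the usual one to $\vp$. This proves \eqref{consist}.

The bound on the groups follows by differentiating the squared norm. We use \eqref{consist}, \eqref{prop} and the uniform boundedness of $e^{-it\h}$ on $H^2$. Finally, for large fixed $c$, \eqref{consist} gives $\|(h_a+c)^{-1}Q-Q(\h+c)^{-1}\|\le Ca$. As $QQ^*=1$, we get $\|(h_a+c)^{-1}\|\le\|(\h+c)^{-1}\|+Ca$, which is the last claim.
\end{proof}

\subsection{Main expansion}

\begin{proposition}\label{prop:main}
Let $R=a^{-2}$ and $\delta\le1$. For all $\psi$ and $t$,
\[
\|(e^{-itH}J_0-J_0e^{-ith_a})\psi\|^2\le C\delta(1+|t|)^2\big(\|\psi\|_{H^1_a}+\||ax|\psi\|\big)^2 .
\]
\end{proposition}

\begin{proof}
We decompose
\begin{align*}
(HJ_0-J_0h_a)\psi={}&\big(KJ_0\psi-\Omega WK_0\zeta\psi\big)+\Omega W[K_0,\zeta]\psi\\
&+a^{-1}\big(g^{-2}(H_0-E_0)\Omega W\zeta\psi-\Omega W\mathcal C\zeta\psi\big).
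\end{align*}
The first term is bounded in \eqref{kin}. The second has norm at most $C(aR)^{-1}\|\psi\|_{H^1_a}=Ca\|\psi\|_{H^1_a}$. We test the third against $\Psi\in\mathscr H$, apply Lemma~\ref{lem:cancel} below for each $x$, and sum by the Cauchy--Schwarz inequality. The resulting coefficient is
\[
a^{-1}\big(|x|R^{-3/2}+gR^{5/2}+(gR)^{1/2}\big)=a|ax|+ga^{-6}+g^{1/2}a^{-2}\le C\delta(1+|ax|).
\]
Hence
\begin{equation}\label{weak}
|\la\Psi,(HJ_0-J_0h_a)\psi\ra|\le C\delta\|\Psi\|_\E\big(\|\psi\|_{H^1_a}+\||ax|\psi\|\big).
\end{equation}
Now let $\Phi_t=e^{-itH}J_0\psi-J_0\psi_t$. Then
\[
\frac d{dt}\|\Phi_t\|^2=2\Im\la\Phi_t,(HJ_0-J_0h_a)\psi_t\ra ,
\]
and $\|\Phi_t\|_\E\le C\|\psi\|_{H^1_a}$ by \eqref{En}. We insert \eqref{weak} and \eqref{prop} and integrate.
\end{proof}

\begin{lemma}[Emergence of the Coulomb potential]\label{lem:cancel}
Let $x\in\mathcal X$, let $w\in\V^G$ be a unit vector, and let $\Psi\in\mathscr H_x$ have finite energy. Then
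\[
\big|g^{-2}\E(\Psi,\Omega W_xw)-\la\Psi,\Omega W_x\mathcal C(x)w\ra\big|\le C\big(|x|R^{-3/2}+gR^{5/2}+(gR)^{1/2}\big)\|\Psi\|_\E .
\]
\end{lemma}

\begin{proof}
Define
\[
\theta^{jc}_y=\omega_{x_j}(y)\Ad(\tau_y)X^c,\qquad f^{jc}=W_x\pi_j(X^c)w .
\]
For $e=(y,y')$ we compute
\begin{equation}\label{vertical}
\Ad(\tau_y^{-1})(d_U\theta^{jc})_e=d\omega_{x_j}(e)X^c+\omega_{x_j}(y')\big(1-\Ad(V_e)\big)X^c .
\end{equation}
The last term has $\ell^2$ norm at most $CY'_{x_j}$. Since $F_z=d\omega_z+k_z$, equation \eqref{dW} becomes
\begin{equation}\label{split}
\nabla W_xw=\sum_{j,c}d_U\theta^{jc}\otimes f^{jc}+b,\qquad|b|\le C\sum_j\big(\|k_{x_j}\|_2+R^{1/2}Y_{x_j}+Y'_{x_j}\big).
\end{equation}
The field $b$ is smooth, and $\|b\|_\Omega\le C(|x|R^{-3/2}+gR^{5/2})$ by \eqref{sum2} and \eqref{Y}.

We insert \eqref{split} into \eqref{comm}. The contribution of $b$ is bounded by \eqref{R1}. To the other terms we apply Gauss' law \eqref{gauss}, both for $\Psi$ and for $\Omega$. The generators are anti-Hermitian, so
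\[
\tfrac12\J(\Psi,d_U\theta^{jc}\otimes f^{jc})=-\la\Psi,\sigma(\theta^{jc})\Omega f^{jc}\ra-\tfrac12\sum_i\la\Psi,\Omega\,\pi_i(\theta^{jc}_{x_i})f^{jc}\ra .
\]
The first term is the interaction with the charge of the sea. By \eqref{R2} and $\|\theta^{jc}\|_2\le CR^{1/2}$, it is at most $C(gR)^{1/2}\|\Psi\|_\E$ in modulus.

In the second term, $\omega_{x_j}(x_i)=v(x_i-x_j)$ because $|x_i-x_j|\le R$. Moreover,
\[
\pi_i(\Ad(\tau_{x_i})X^c)W_x=W_x\pi_i(\Ad(e^{-\kappa_{x_i}})X^c)=W_x\pi_i(X^c)+O(Y_{x_i}).
\]
Summing over $i,j,c$, we obtain $\la\Psi,\Omega W_x\mathcal C(x)w\ra$ with an error of at most $CgR^2\|\Psi\|$.
\end{proof}

\section{Ground state energies}\label{sec:energy}

The upper bound on the static potential is \eqref{upper}. The following lower bound holds for all positions and does not use \eqref{sat}. We regard $\omega$ as a function on $\Lambda$.

\begin{lemma}\label{lem:lower}
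For $R\ge2$, $L\ge CR$ and all $x\in\Lambda^N$,
\[
g^{-2}E(x)\ge\varepsilon_0+\sum_{i<j}t_{ij}\,\omega(x_i-x_j)-C(R^{-1}+gR^2).
\]
\end{lemma}

\begin{proof}
Let $\Psi\in\mathscr H_x$ be a normalized ground state. We may assume $gR^2\le1$ and $\|\Psi\|_\E\le C$, since otherwise there is nothing to prove.

Let $\tau^j_y$ be defined like $\tau_y$, with the origin moved to $x_j$. In this proof we set
\[
\theta^{jc}_y=\omega_{x_j}(y)\Ad(\tau_y^j)X^c,\qquad\A=\sum_{j,c}d_U\theta^{jc}\otimes\pi_j(X^c).
\]
Expanding the inequality $\E_\A(\Psi)\ge0$ of Lemma~\ref{lem:stab} gives
\begin{equation}\label{square}
g^{-2}E(x)\ge\Re\la\nabla\Psi,\A\Psi\ra-\tfrac12\|\A\Psi\|^2 .
\end{equation}
Put $o_{ij}=\tau^j_{x_i}$ if $|x_i-x_j|\le5R$, and $o_{ij}=1$ otherwise. Define
\[
n_{ij}=\sum_c\big\la\pi_i(\Ad(o_{ij})X^c)\Psi,\pi_j(X^c)\Psi\big\ra .
\]
Then $n_{jj}=T_j\cdot T_j$. For $i\ne j$, the number $n_{ij}$ is the expectation of $\pi_i(o_{ij})\,T_i\cdot T_j\,\pi_i(o_{ij})^{-1}$, so $n_{ij}\ge t_{ij}$.

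\emph{The linear term.} By \eqref{gauss},
\[
\la\nabla\Psi,\A\Psi\ra=\sum_{i,j}\omega(x_i-x_j)n_{ij}+\sum_{j,c}\la\sigma(\theta^{jc})\Psi,\pi_j(X^c)\Psi\ra .
\]
Apply Lemma~\ref{lem:stab}(2) with $B=\pm i\lambda\pi_0(\theta^{jc})$, where $\lambda$ is a small constant times $g^{3/2}R^{-1/2}$. For $\Phi\in H^1(\U;\F)$ this gives
\[
|\la\Phi,\sigma(\theta^{jc})\Phi\ra|\le\lambda^{-1}\E(\Phi)+C\lambda g^{-1}R\|\Phi\|^2\le C(gR)^{1/2}\|\Phi\|_\E^2 .
\]
We use this for the components of $\Psi$ in an eigenbasis of $\pi_j(X^c)$. The sea terms are therefore bounded by $C(gR)^{1/2}\le C(R^{-1}+gR^2)$.

\emph{The quadratic term.} We use \eqref{vertical} and \eqref{Y}, translated to $x_i$ and $x_j$. Up to a function whose modulus has expectation $O(gR^2)$ in $\Psi$,
\[
\la d_U\theta^{ic'},d_U\theta^{jc}\ra=\sum_{e=(y,y')}d\omega_{x_i}(e)\,d\omega_{x_j}(e)\,\big\la X^{c'},\Ad\big((\tau_y^i)^{-1}\tau^j_y\big)X^c\big\ra .
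\]
The sum vanishes unless $|x_i-x_j|\le5R$. In that case $(\tau_y^i)^{-1}\tau_y^jo_{ij}^{-1}$ is the holonomy of a loop of length at most $CR$ in the cube centred at $x_j$. It is conjugate to a product of at most $CR$ of the matrices $V_e^{\pm1}$ of that cube. By \eqref{Vsmall}, its distance from $1$ has expectation $O(gR^2)$. Since $\|d\omega\|_2\le C$, we may replace $(\tau_y^i)^{-1}\tau_y^j$ by $o_{ij}$ at this cost. Then \eqref{sum1} gives
\[
\|\A\Psi\|^2=\sum_{i,j}\omega(x_i-x_j)n_{ij}+O(R^{-1}+gR^2).
\]
We insert both estimates in \eqref{square} and use $\omega\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Part (1) follows from \eqref{upper} and Lemma~\ref{lem:lower} with $R=2g^{-2/7}$.

For part (2), take $R=a^{-2}$. Let $\vp\in C_c^\infty(\R^{3N};\V^G)$. For small $a$ we have $\zeta Q\vp=Q\vp$. By \eqref{weak}, \eqref{En} and \eqref{consist},
\[
\la J\vp,HJ\vp\ra=\la Q\vp,Q\h\vp\ra+O_\vp(\delta)\to\la\vp,\h\vp\ra,\qquad\|J\vp\|\to\|\vp\| .
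\]
Such $\vp$ form a core for $\h$, so $\limsup\inf\spec H\le\inf\spec\h$.

Conversely, for $\Psi\in\mathscr H$ let $f(x)=\|\Psi(x)\|$. The triangle inequality gives $\la\Psi,K\Psi\ra\ge\la f,K_0f\ra$, where $K_0$ now acts on $\Lambda^N$. By Lemma~\ref{lem:lower},
\[
\la\Psi,H\Psi\ra\ge\Big\la f,\Big(K_0+a^{-1}\sum_{i<j}t_{ij}\,\omega(x_i-x_j)\Big)f\Big\ra-C\delta\|f\|^2 .
\]
We localize $f$ by a smooth quadratic partition of unity on $\Lambda^N$ with supports of diameter $O(R)$. The IMS error is at most $C(aR)^{-2}\|f\|^2$. Since $L\ge CR$ with $C$ large, for each piece there are three coordinate planes at distance more than $2R$ from all particles. Cutting the torus along them turns the piece into a function on $\Z^{3N}$. Replacing $\omega$ by $v$ costs $C(aR)^{-1}=Ca$. The resulting operator is the restriction of $h_a$ to multiples of the vector $w$ in \eqref{sat}. By Lemma~\ref{lem:lattice},
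\[
\inf\spec H\ge\inf\spec h_a-C\delta\ge\inf\spec\h-C\delta .\qedhere
\]
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:vac} and Lemma~\ref{lem:stab}}

Let $T\ge1$ and $m=g^{1/2}$. Let $U(t)$, $0\le t\le T$, be a piecewise constant path in $\U$. Write $D(t)=D(U(t))$ and $B(t)=B(U(t))$, with $B$ as in Lemma~\ref{lem:stab}(2). For $\lambda\in\mathbb C$, let $P_\lambda(t,s)$ be the propagator of
\begin{equation}\label{ode}
\dot f=-(D+\lambda B)f .
\end{equation}
The matrix $\alpha_0=\alpha_1\alpha_2\alpha_3\beta$ is a Hermitian involution that anticommutes with $D$. In particular, $\tr D=0$. Since $\tr_\F\Gamma(P)=\det(1+P)$, the trace over $\F$ of $\widehat\Gamma(u)$ times the time-ordered exponential of $-q(D+\lambda B)$ equals
\[
Z_u(\lambda)=\det\big(1+\pi_0(u)P_\lambda(T,0)\big)\,e^{\frac\lambda2\int_0^T\tr B}\prod_y\det{}_{\V_0}\pi_0(u_y)^{-2}.
\]

\begin{lemma}\label{lem:det}
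For all $u$ we have $Z_u(0)>0$. Moreover,
\[
|Z_1(1)|\le Z_1(0)\exp\Big(Cm^{-2}\int_0^T\|B(t)\|_{\rm HS}^2\,dt\Big).
\]
\end{lemma}

\begin{proof}
The Hermitian part of $\beta D$ is at least $m$. So for $|\lambda|\le1$, every solution of \eqref{ode} satisfies
\begin{equation}\label{lyap}
\frac d{dt}\la f,\beta f\ra\le-m|f|^2 .
\end{equation}
Since $\pi_0(u)$ preserves $\la f,\beta f\ra$, the operator $P=\pi_0(u)P_\lambda(T,0)$ does not have the eigenvalue $-1$. Thus $Z_u(\lambda)\ne0$.

If $\lambda$ is imaginary, then $\alpha_0(D+\lambda B)\alpha_0=-(D+\lambda B)^*$. Hence $\alpha_0P\alpha_0=(P^*)^{-1}$ and $|\det P|=1$, and therefore $\det(1+P)=\overline{\det(1+P)}\det P$. The scalar factor in $Z_u(\lambda)$ is a square root of $1/\det P$, so $Z_u(\lambda)$ is real. At $\lambda=0$, both reality and non-vanishing persist when we deform $u$ to $1$ and $D$ linearly to $\beta$. At the end of the deformation the determinant is positive. So $Z_u(0)>0$.

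The function $\phi=\log Z_1$ is analytic near the closed unit disc and real on the imaginary axis. Hence $\Re\phi'(0)=0$, and it suffices to bound $\phi''$ on $[0,1]$. The antiperiodic Green function of \eqref{ode} is
\[
\mathcal G(t,s)=1_{t>s}P_\lambda(t,s)-P_\lambda(t,0)\big(1+P_\lambda(T,0)\big)^{-1}P_\lambda(T,s).
\]
We have $\phi'=\int\tr B(t)\big(\mathcal G(t,t)+\frac12\big)dt$ and $\partial_\lambda\mathcal G=-\mathcal GB\mathcal G$. It follows that
\[
|\phi''|=\Big|\iint\tr B(t)\mathcal G(t,s)B(s)\mathcal G(s,t)\,dt\,ds\Big|\le\iint\|\mathcal G(t,s)B(s)\|_{\rm HS}^2\,dt\,ds .
\]
Fix $s$ and a unit vector $\xi$, and extend $D$ and $B$ periodically. The antiperiodic extension of $f(t)=\mathcal G(t,s)\xi$ solves \eqref{ode} on $(s,s+T)$. Its boundary values satisfy $f_0+f_1=\xi$. By \eqref{lyap},
\[
m\int|f|^2\le\la f_0,\beta f_0\ra-\la f_1,\beta f_1\ra=\Re\la\xi,\beta(f_0-f_1)\ra\le2\sup|f| .
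\]
On the other hand, $\sup|f|^2\le\big(T^{-1}+2\sup\|D+\lambda B\|\big)\int|f|^2\le C\int|f|^2$. Thus $\int|f|^2\le Cm^{-2}$, and $|\phi''|\le Cm^{-2}\int\|B\|_{\rm HS}^2$.
\end{proof}

We use two published facts. If $A\ge0$ generates a trace class semigroup and $A'$ is bounded and self-adjoint, then $(e^{-TA/k}e^{-TA'/k})^k\to e^{-T(A+A')}$ in trace norm \cite{NZ}. On a compact manifold, the heat kernel of the Laplacian of a unitary connection is bounded in norm by the scalar heat kernel \cite{HSU}.

Take $A$ to be the electric part of the Hamiltonian and $A'$ the rest. The trace of the $k$-th approximant of $e^{-TH_0}$ is an integral over $\U^k$. Its integrand is a product of scalar heat kernels, the positive plaquette weight, and the factor $Z_1(0)>0$ of the corresponding path.

\begin{proof}[Proof of Proposition~\ref{prop:vac}]
Let $(\mathcal T_u\Psi)(U)=\widehat\Gamma(u)\Psi(u^{-1}\cdot U)$. Inserting $\mathcal T_u$ in the trace shifts one argument of a heat kernel and replaces $Z_1(0)$ by $Z_u(0)>0$. Hence $\tr\mathcal T_ue^{-T(H_0-E_0)}\ge0$. Letting $T\to\infty$, we see that the character of $G^\Lambda$ on the ground space is nonnegative. It is continuous and positive at the identity, so its Haar integral is positive. This integral is the dimension of the invariant subspace.
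\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
In part (1), let $H'$ be the operator of the form $\E_\A+E_0$. The connection changes only the heat kernels, and these act trivially on $\F$. Their domination and the positivity of $Z_1(0)$ give $\tr e^{-TH'}\le\dim\V'\,\tr e^{-TH_0}$.

In part (2), let $H'$ be the operator in the statement. Now $Z_1(0)$ is replaced by $Z_1(1)\exp\big(-Cg^{-1}\int\|B\|^2_{\rm HS}\big)$. By Lemma~\ref{lem:det}, its modulus is at most $Z_1(0)$. So $\tr e^{-TH'}\le\tr e^{-TH_0}$.

In both cases, letting $T\to\infty$ gives $\inf\spec H'\ge E_0$.
\end{proof}

\end{document}
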